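\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid Hyperelliptic Fourfolds: A Short Proof]
{A Short Proof of the Classification of Rigid Hyperelliptic Fourfolds}
\author{Claude}
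\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the Demleitner--Glei\ss ner classification of rigid hyperelliptic
fourfolds up to biholomorphism and diffeomorphism. The proof uses neither a
computer nor any list of holonomy groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact flat K\"ahler manifold other than a torus is a quotient $X=T/G$ of a
complex torus by a non-trivial finite group which acts freely and contains no
translations. Such an $X$ is called a \emph{hyperelliptic manifold}, and $G$ is
its \emph{holonomy group}. The possible groups were found in dimension two by
Bagnera--de Franchis \cite{BdF} and Enriques--Severi \cite{ES}, and in dimension
three by Uchida--Yoshihara \cite{UY}, Lange \cite{La} and Catanese--Demleitner
\cite{CD2}. In dimension four there are $79$ groups, as Demleitner showed in the
monograph \cite{Dem}. Starting from these lists, Demleitner and Glei\ss ner
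\cite{DG} determined the rigid hyperelliptic manifolds of dimension at most four.
We prove their two main theorems directly.

\begin{theorem}[\cite{DG}]\label{main1}
A rigid hyperelliptic manifold has dimension at least four. In dimension four,
its holonomy group is $\ZZ_3^2$ or the Heisenberg group
\[
\He(3)=\langle g,h,k \mid g^3=h^3=k^3=[g,k]=[h,k]=1,\ [g,h]=k\rangle .
\]
\end{theorem}

For the second theorem, put $\zeta=e^{2\pi i/3}$, $R=\ZZ[\zeta]$, $E=\CC/R$ and
$t=(1+2\zeta)/3$. We identify $\ZZ_3^2$ with $H=\langle h,k\rangle\le\He(3)$. Let
$P(z_2,z_3,z_4)=(z_4,z_2,z_3)$ and $D=\diag(1,\zeta^2,\zeta)$. The actions in the
theorem have the form $u(z)=\rho(u)z+\tau(u)$, where
\begin{equation}\label{rho}
\rho(g)=\diag(1,P),\qquad \rho(h)=\diag(\zeta,D),\qquad
\rho(k)=\diag(1,\zeta,\zeta,\zeta).
\end{equation}

\begin{theorem}[\cite{DG}]\label{main2}\
\begin{enumerate}
\item Up to biholomorphism, there are exactly twelve rigid hyperelliptic
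fourfolds with holonomy $\ZZ_3^2$, namely the following quotients
$X_i=(E^4/K_i)/H$. (The last column is explained in Section \ref{sec-actions}.)
\begin{center}\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l||l|}\hline
$i$ & $K_i$ & $\tau(h)$ & $\tau(k)$ & $v$\\ \hline\hline
$1$ & $\{0\}$ & $(0,t,t,t)$ & $(t,0,0,0)$ & $0$\\ \hline
$2$ & $\langle(0,0,t,t)\rangle$ & $(0,t,\frac13,\frac13)$ & $(t,0,0,0)$ & $(0,0,t,t)$\\
$3$ & $\langle(0,t,t,t)\rangle$ & $(0,\frac13,\frac13,\frac13)$ & $(t,0,0,0)$ & $(0,t,t,t)$\\
$4$ & $\langle(t,0,0,t)\rangle$ & $(0,t,t,\frac13)$ & $(\frac23,0,0,0)$ & $(t,0,0,t)$\\
$5$ & $\langle(t,0,t,t)\rangle$ & $(0,t,\frac13,\frac13)$ & $(\frac23,0,0,0)$ & $(t,0,t,t)$\\
$6$ & $\langle(t,t,t,t)\rangle$ & $(0,\frac13,\frac13,\frac13)$ & $(\frac23,0,0,0)$ & $(t,t,t,t)$\\ \hline
$7$ & $\langle(0,t,t,t),(0,t,-t,0)\rangle$ & $(0,\frac13,\frac13,\frac13)$ & $(t,0,0,0)$ & $(0,t,t,t)$\\
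$8$ & $\langle(0,0,t,t),(t,0,-t,0)\rangle$ & $(0,t,\frac13,\frac23)$ & $(\frac23,0,0,0)$ & $(t,0,t,-t)$\\
$9$ & $\langle(t,t,0,0),(0,0,t,t)\rangle$ & $(0,\frac13,\frac13,\frac13)$ & $(\frac23,0,0,0)$ & $(t,t,t,t)$\\
$10$ & $\langle(0,0,t,t),(t,t,0,t)\rangle$ & $(0,\frac13,\frac13,\frac23)$ & $(\frac23,0,0,0)$ & $(t,t,t,-t)$\\
$11$ & $\langle(t,0,0,t),(t,t,t,-t)\rangle$ & $(0,\frac13,\frac13,\frac23)$ & $(\frac23,0,0,0)$ & $(t,t,t,-t)$\\ \hline
$12$ & $\langle(-t,t,0,0),(t,0,t,t),(t,t,t,0)\rangle$ & $(0,\frac13,\frac13,\frac23)$ & $(\frac13,0,0,0)$ & $(-t,t,t,-t)$\\ \hline
\end{tabular}
\end{center}
\medskip
They fall into eight diffeomorphism types, the only coincidences being
\[
X_2\simeq X_4,\qquad X_3\simeq X_5,\qquad X_7\simeq X_8,\qquad X_{10}\simeq X_{11}.
\]
The fundamental group distinguishes the eight types. Any hyperelliptic fourfold
with one of these fundamental groups is rigid, and so is biholomorphic to some
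$X_i$.

\item All hyperelliptic fourfolds with holonomy $\He(3)$ are rigid. Up to
biholomorphism there are exactly four, namely
$X_{i,j}=(E\times E^3/L_i)/\He(3)$ for $i,j\in\{1,2\}$. Here
\[
L_1=\langle(t,t,t)\rangle,\qquad L_2=\langle(t,t,t),(t,-t,0)\rangle,
\]
and the translation part $\tau_j$ is given by
\[
\tau_1(g)=(\tfrac13,0,0,0),\quad \tau_2(g)=(\tfrac13,0,0,-t),\quad
\tau_1(h)=\tau_2(h)=(0,\tfrac13,\tfrac13,\tfrac13).
\]
No two of them have isomorphic fundamental groups.
\end{enumerate}
\end{theorem}

Row $2$ corrects a misprint in the arXiv version of \cite{DG}, see Remark
\ref{check}. Individual members of the list go back to \cite{HS}, \cite{BC},
\cite{BG} and \cite{Dem}.

The only earlier proof that we know is the one in \cite{DG}. There, Theorem
\ref{main1} is deduced from the lists of groups, in dimension four by a MAGMA
search through their character tables, and the authors ask for an argument which
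avoids the lists. For Theorem \ref{main2} they enumerate lattices and cocycles,
determine normalizers, and compute the orbits of the normalizers on cohomology
classes, again with MAGMA. Glei\ss ner and Kotonski \cite{GK} use the same method
for singular quotients of abelian threefolds.

Three observations replace the lists and the computations. First, freeness gives
the relation $\sum(-1)^p\wedge^p\rho=0$, and for a rigid manifold of dimension at
most four this almost determines $\rho$. Second, a fourfold with holonomy
$\ZZ_3^2$ amounts to a ternary code of length four with one marked word, and these
objects are described by subsets and partitions of a four-element set. Third, the
Heisenberg actions have a normal form with two parameters in $\FF_3$.

Several ingredients are borrowed, although we prove them here. The relation among
exterior powers is the classical holomorphic Lefschetz formula for a free action
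on a torus. The coprimality argument in Lemma \ref{exponent} is in the spirit of
Hiller and Sah \cite{HS}. From \cite[Sections 5 and 6]{DG} we take the presentation
$T=E^4/K$, the standard form of an action with its freeness test, the monomial
shape of the maps normalizing $\rho(H)$, and the idea of cubing $gh$ to exclude
lattices. Our reflection $Q$ is, up to a unit and inversion, one of their
normalizer matrices. Codes also occur in Ha\l enda's work on complex
Hantzsche--Wendt manifolds \cite{Ha}.

Section \ref{sec-prelim} contains criteria for fixed points and for rigidity, and
Section \ref{sec-first} proves Theorem \ref{main1}. Section \ref{sec-bieb} recalls
Bieberbach's theorems. We find normal forms for the actions in Section
\ref{sec-actions}, compare the quotients in Section \ref{sec-classes}, and conclude
in Section \ref{sec-second}.

\medskip
\noindent\textbf{Notation.} We write $e_1,\dots,e_4$ for the standard basis of
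$\CC^4$ and $p_i$ for the $i$-th coordinate projection of $\CC^4$ or $E^4$. The
lines $\CC e_i$ are the \emph{axes}. The \emph{weight} of a point of $E^4$ is the
number of its non-zero coordinates.

\section{Preliminaries on Fixed Points and Rigidity}\label{sec-prelim}

Let $X=T/G$ be hyperelliptic, with $T=V/\Lambda$. The linear parts of the elements
of $G$ form a faithful representation $\rho\colon G\to\GL(V)$, and
$\Lambda\otimes\CC\cong V\oplus\overline V$. The lifts of the elements of $G$ to $V$
form the \emph{deck group} $\Gamma\cong\pi_1(X)$. It acts freely on $V$ by affine
maps, so it is torsion-free.

\begin{lemma}\label{fix}
Let $u$ be the automorphism of a complex torus $V/\Lambda$ induced by
$z\mapsto Az+d$.
\begin{enumerate}
\item If $1$ is not an eigenvalue of $A$, then $u$ has a fixed point.
\item If $\ker(A-1)$ is a line and $\ell\neq0$ is a linear form with
$\ell\circ A=\ell$, then $u$ has a fixed point if and only if
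$\ell(d)\in\ell(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fixed point exists if and only if $d\in\im(A-1)+\Lambda$. The image of $A-1$ is
$V$ in the first case and $\ker\ell$ in the second.
\end{proof}

A compact complex manifold is \emph{rigid} if each of its deformations is trivial
near the base point. The next criterion is known (cf.\ \cite{CD1} and
\cite[Section 2]{DG}).

\begin{prop}\label{rigid}
The manifold $X$ is rigid if and only if $V$ and $\overline V$ have no irreducible
constituent in common.
\end{prop}

\begin{proof}
We have $H^1(X,\Theta_X)=H^1(T,\Theta_T)^G=\Hom_G(\overline V,V)$. By Kuranishi's
theorem, every deformation of $X$ is locally induced from one whose base is an
analytic germ in this space (see \cite{Cat}). So $X$ is rigid if the space is zero.
Otherwise, let $B\ne0$ be an equivariant antilinear endomorphism of $V$. For small
$s\in\CC$, conjugation by $1+sB$ turns an element $z\mapsto\rho(u)z+d$ of $\Gamma$
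into $z\mapsto\rho(u)z+d+sB(d)$, which is holomorphic in $(z,s)$. The quotients of
$V$ by these conjugates of $\Gamma$ form a deformation of $X$ with Kodaira--Spencer
class $\pm B\neq0$.
\end{proof}

\section{Proof of the First Main Theorem}\label{sec-first}

Let $X=T/G$ be a rigid hyperelliptic manifold of dimension $n\le4$.

\begin{prop}\label{koszul}
We have $n=4$ and $V=V_1\oplus W$, where $G$ acts on the line $V_1$ by a character
$\delta$ of order three, $\det W$ is trivial, and $W\cong\delta\otimes W$.
\end{prop}

\begin{proof}
By Lemma \ref{fix}\,(1), every $u\in G$ satisfies
\begin{equation}\label{det}
0=\det(1-\rho(u))=\sum_p(-1)^p\tr\wedge^p\rho(u).
\end{equation}
Hence $\CC\oplus\wedge^2V\oplus\wedge^4V\cong V\oplus\wedge^3V$. By rigidity, the
trivial representation does not occur in $V$, so it occurs in $\wedge^3V$. In
particular $n\ge3$.

On a three-dimensional representation with trivial determinant and character
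$\chi$, the determinant of $1-u$ equals $\overline\chi(u)-\chi(u)$. If $n=3$, this
applies to $V$, and \eqref{det} gives $V\cong\overline V$, contrary to rigidity.

Thus $n=4$. Put $\delta=\det\rho$. As $\wedge^3V\cong\Hom(V,\delta)$ contains the
trivial representation, $\delta$ occurs in $V$. Hence $\delta\ne1$ and
$V=V_1\oplus W$ with $V_1\cong\delta$ and $\det W=1$. If $\chi$ is the character
of $W$, then \eqref{det} reads $(1-\delta)(\overline\chi-\chi)=0$, that is,
\[
W\oplus(\delta\otimes\overline W)\cong\overline W\oplus(\delta\otimes W).
\]
Since $W$ shares no constituent with $\overline W$, we get
$W\cong\delta\otimes W$. Taking determinants gives $\delta^3=1$.
\end{proof}

Put $N=\ker\delta$, which acts faithfully on $W$, and fix $h\in G$ with
$\delta(h)=\zeta$.

\begin{lemma}\label{monomial}
There is a basis of $W$ in which $N$ is diagonal and which $h$ permutes
cyclically. In particular, $N$ is abelian and $h^3=1$.
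\end{lemma}

\begin{proof}
Choose $\Phi\in\GL(W)$ with $\Phi\rho(u)=\delta(u)\rho(u)\Phi$ on $W$ for all $u$,
and let $\Phi w=\lambda w$ with $w\ne0$. Then $w$, $\rho(h)w$, $\rho(h)^2w$ are
eigenvectors of $\Phi$ for the distinct eigenvalues $\lambda$, $\zeta\lambda$,
$\zeta^2\lambda$. They form a basis, and $N$ is diagonal in it because $N$ commutes
with $\Phi$. Finally $\rho(h)^3w$ is a multiple of $w$, and the factor is
$\det(\rho(h)|_W)=1$.
\end{proof}

\begin{lemma}\label{exponent}
Every $u\in N$ satisfies $u^3=1$.
\end{lemma}

\begin{proof}
The elements of $N$ of order prime to $3$ form a normal subgroup $M$ of $G$.
Suppose $M\ne1$. Then $M$ acts non-trivially on one of the three basis lines of
$W$, hence on all of them. So $V_1$ is the image of $\sum_{m\in M}\rho(m)$, and it
covers an elliptic curve $E_1\subset T$. The group $G$ acts on the
three-dimensional torus $T/E_1$. The affine map
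\[
f\colon T/E_1\to T/E_1,\qquad f(x)=\sum_{m\in M}\bigl(x-m(x)\bigr),
\]
has linear part $|M|$, so it has exactly $|M|^6$ zeros. As $M$ is normal,
$f(h(x))=\rho(h)f(x)$. Thus $h$ permutes the zeros, and it fixes one because their
number is prime to $3$. Now $h$ preserves a translate of $E_1$ and acts on it with
linear part $\zeta$. It therefore has a fixed point in $T$, a contradiction.

It remains to exclude an element $u\in N$ of order $9$. Its characteristic
polynomial on $V\oplus\overline V$ is integral, so its eigenvalues on
$W\oplus\overline W$ are the six primitive ninth roots of unity. The cubes of its
eigenvalues on $W$ lie in $\{\zeta,\zeta^2\}$ and have product $1$, so they are
equal. These eigenvalues are then the three roots of $x^3-\zeta^{\pm1}$. Their
product is $\zeta^{\pm1}$, contrary to $\det W=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have seen that $n=4$, and that $N$ lies in the group $\Delta\cong\ZZ_3^2$ of
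diagonal matrices of determinant one whose entries are cube roots of unity.
Moreover $N\ne1$, because $h$ fixes a non-zero vector $w'\in W$ and $G$ does not.
The only non-trivial subgroups of $\Delta$ stable under the cyclic shift are
$\Delta$ and the group generated by the scalar $k=\zeta$.

If $N=\langle k\rangle$, then $G=\langle h,k\rangle\cong\ZZ_3^2$. If $N=\Delta$,
then $g=\diag(1,\zeta,\zeta^2)\in N$ satisfies $gh=khg$, and $G\cong\He(3)$.
\end{proof}

\begin{rem}\label{coordinates}
In both cases $\rho$ takes the form \eqref{rho}. For $\ZZ_3^2$, use an eigenbasis
of $h$ in $W$. For $\He(3)$, use the basis $w'$, $\rho(g)w'$, $\rho(g)^2w'$.
\end{rem}

\begin{prop}\label{he-rigid}
If a hyperelliptic fourfold has holonomy $\He(3)$, then it is rigid.
\end{prop}

\begin{proof}
Since $\rho$ is faithful, $V$ is the sum of a line $V_1$ and an irreducible
representation $W$ on which $k$ acts by $\zeta^{\pm1}$. Thus
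$W\not\cong\overline W$. If $V_1\cong\overline{V_1}$, then $V_1$ is trivial, as
$|G|$ is odd, and $\Gamma$ acts on the factor $V_1$ by translations. The commutator
of lifts of $g$ and $h$ is then the identity on $V_1$, and it has a fixed point on
$W$. So $k$ has a fixed point, which is impossible. Now apply Proposition
\ref{rigid}.
\end{proof}

\section{Consequences of Bieberbach's Theorems}\label{sec-bieb}

\begin{theorem}[Bieberbach, see {\cite[Chapter I]{Ch}}]
The translations in a discrete cocompact group of isometries of $\RR^m$ form a
lattice, which contains every normal abelian subgroup. Every isomorphism between
two such groups is conjugation by an affine map.
\end{theorem}

\begin{cor}\label{affine}
Let $X$, $X'$ be hyperelliptic fourfolds with deck groups $\Gamma$, $\Gamma'$.
\begin{enumerate}
\item They are diffeomorphic if and only if $\Gamma\cong\Gamma'$, and if and only
if $\alpha\Gamma\alpha^{-1}=\Gamma'$ for a real affine map $\alpha$.
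\item They are biholomorphic if and only if $\alpha$ can be chosen complex affine.
\end{enumerate}
The linear part $A$ of $\alpha$ satisfies $A\Lambda=\Lambda'$ and
$A\rho(G)A^{-1}=\rho'(G')$.
\end{cor}

\begin{proof}
Only the necessity in (2) needs an argument. A lift of a biholomorphism conjugates
$\Gamma$ to $\Gamma'$, hence $\Lambda$ to $\Lambda'$. Its derivative is therefore
periodic and holomorphic, so it is constant.
\end{proof}

\begin{cor}\label{pi-rigid}
Let $X=T/H$ be a hyperelliptic fourfold with linear part \eqref{rho}. Then every
hyperelliptic fourfold $X'$ with $\pi_1(X')\cong\pi_1(X)$ is rigid and has holonomy
$\ZZ_3^2$. In particular, $X$ is rigid.
\end{cor}

\begin{proof}
By \eqref{rho}, $\Lambda\otimes\CC$ is the sum of the eight non-trivial characters
of $H$. By Corollary \ref{affine}, $X'$ has the same holonomy group, and
$\Lambda'\otimes\CC\cong V'\oplus\overline{V'}$ is also multiplicity-free.
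Proposition \ref{rigid} applies.
\end{proof}

\section{Lattices and Normal Forms of Free Actions}\label{sec-actions}

From now on, all actions on four-dimensional tori have linear part \eqref{rho}.
Let $F=\{0,\pm t\}$ be the kernel of $1-\zeta$ on $E$. Since $(1-\zeta)^2=-3\zeta$,
the preimage of $F$ under $1-\zeta$ is the $3$-torsion group $E[3]$. We shall use
that, in $E$,
\begin{equation}\label{torsion}
E[3]\setminus F=\{\pm\zeta^m/3 \mid m=0,1,2\},\qquad
(1-\zeta)(\pm\zeta^m/3)=\pm t .
\end{equation}
In particular, the only $\zeta$-stable subgroups of $E[3]$ are $0$, $F$ and $E[3]$.

\subsection{Marked Codes and Actions of \texorpdfstring{$\ZZ_3^2$}{Z3xZ3}}

\begin{defin}
A \emph{marked code} is a pair $(K,v)$, where $K\le F^4\cong\FF_3^4$ is a subgroup
without elements of weight one, and the \emph{mark} $v\in K$ satisfies $v_i\ne0$
whenever $p_i(K)\ne0$.
\end{defin}

To a point $b\in E^4$ we attach two maps of $E^4$,
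\begin{equation}\label{standard}
h(z)=\rho(h)z+(0,b_2,b_3,b_4),\qquad k(z)=\rho(k)z+(b_1,0,0,0).
\end{equation}
Their commutator is the translation by
\[
v(b):=hk(z)-kh(z)=(1-\zeta)(-b_1,b_2,b_3,b_4).
\]

\begin{prop}\label{codes}\
\begin{enumerate}
\item Let $H$ act freely on $T=\CC^4/\Lambda$. We can rescale the axes so that
$\Lambda\cap\CC e_i=Re_i$ for all $i$. Then $T=E^4/K$ with $K=\Lambda/R^4$, and
after a change of origin the action is induced by \eqref{standard}, where
\begin{equation}\label{condition}
(K,v(b))\text{ is a marked code and }b_i\neq0\text{ for all }i.
\end{equation}
\item If \eqref{condition} holds, then \eqref{standard} induces a free action of
$H$ on $E^4/K$.
\item Every marked code $(K,v)$ arises in this way, and it determines the quotient
up to biholomorphism. We denote this quotient by $X(K,v)$.
\end{enumerate}
\end{prop}

\begin{proof}
The elements $u_1=k$, $u_2=h$, $u_3=hk$, $u_4=hk^2$ generate the four subgroups of
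order three of $H$, and the fixed space of $\rho(u_i)$ is the $i$-th axis.

(1) Applying $1+\rho(u_i)+\rho(u_i)^2$ to $\Lambda$ shows
$3p_i(\Lambda)e_i\subset\Lambda$. So $\Lambda\cap\CC e_i$ is a non-zero discrete
$R$-module. As $R$ is a principal ideal domain, it equals $Re_i$ after rescaling.
Then $K\le E[3]^4$, and $K$ has no element of weight one. A lift of $h$ has a fixed
point in the first coordinate, and a lift of $k$ has one in the last three. Placing
the origin there gives \eqref{standard}.

The map $u_i$ translates $z_i$ by $b_i$, and it acts on each other coordinate by a
rotation of order three. So $u_i^3$ is the translation by $3b_ie_i$. Hence
\eqref{standard} induces an action of $H$ on $E^4/K$ if and only if $3b=0$ and
$v(b)\in K$. By Lemma \ref{fix}\,(2), this action is free if and only if
\begin{equation}\label{free}
b_i\notin p_i(K)\quad\text{for all }i.
\end{equation}
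In that case $b_i\neq0$, and $p_i(K)$ is a proper $\zeta$-stable subgroup of
$E[3]$, so it is $0$ or $F$. If it is $F$, then \eqref{free} says $v(b)_i\ne0$.
This proves \eqref{condition}.

(2) The group $\rho(H)$ fixes $F^4$ pointwise, so it preserves $K$. From
$v(b)\in F^4$ we get $3b=0$, and \eqref{condition} implies \eqref{free}.

(3) Fix $(K,v)$. If $v_i\neq0$, the possible $b_i$ form one orbit of
$\langle\zeta\rangle$, by \eqref{torsion}. If $v_i=0$, they are $\pm t$, and
$p_i(K)=0$. Multiplying $z_i$ by a power of $\zeta$ in the first case, or by $-1$
in the second, preserves $K$ and passes from one choice to any other.
\end{proof}

\begin{rem}\label{check}
The last column of the table in Theorem \ref{main2} is $v(b)$, computed by
\eqref{torsion}. Every row satisfies \eqref{condition}, so $X_i=X(K_i,v)$. In row
$2$, the arXiv version of \cite{DG} has $\tau(h)=(0,t,t,t)$. This gives
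$b_3\in p_3(K_2)$, so that $hk$ has a fixed point.

As a check, a mark of weight $r$ comes from $3^r2^{4-r}$ points $b$. Summing over
the marks of each $K_i$ gives the numbers $16$, $72$, $108$, $162$, $324$, $486$ of
free actions found by computer in \cite[Section 5.2]{DG}. The exceptional kernel
found there is the tetracode, which has no mark because all its non-zero words
have weight three.
\end{rem}

\begin{lemma}\label{natural}
In Proposition \ref{codes}\,(1), once the axes are rescaled, the pair $(K,\pm v)$
depends only on the deck group $\Gamma$. Let $\alpha$ be a real affine map whose
linear part $A$ normalizes $\rho(H)$ and satisfies $AR^4=R^4$. Then $A$ acts on
$F^4$ by a signed permutation, and the pair attached to $\alpha\Gamma\alpha^{-1}$
is $(AK,\pm Av)$.
\end{lemma}

\begin{proof}
The group $\Gamma/R^4$ is generated by the maps \eqref{standard} and its
translation subgroup $K$, which is central. Its commutator subgroup is therefore
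$\{0,\pm v\}$. This proves the first claim.

The map $A$ permutes the axes, since they are the fixed spaces of the $\rho(u_i)$.
It preserves $F^4$, the fixed locus of $\rho(H)$ in $E^4$. So it acts there by a
signed permutation. The group $\alpha\Gamma\alpha^{-1}$ acts freely, has linear
parts $\rho(H)$, and its lattice meets the axes in the $Re_i$. Modulo $R^4$, its
translation subgroup is $AK$ and its commutator subgroup is $\{0,\pm Av\}$.
\end{proof}

\subsection{Actions of \texorpdfstring{$\He(3)$}{He(3)}}

Let $G=\He(3)$ and $N=\langle g,k\rangle$. Each non-trivial coset of
$\langle k\rangle$ is a conjugacy class. We write $w=(z_2,z_3,z_4)\in W=\CC^3$ and
$T_i=E^3/L_i$. Note that $L_2$ consists of the points of $F^3$ with coordinate sum
zero.

\begin{prop}\label{split}
If $G$ acts freely on $T$, then $T=E\times T_1$ or $T=E\times T_2$ after a
rescaling of the axes which preserves \eqref{rho}.
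\end{prop}

\begin{proof}
Apply Proposition \ref{codes}\,(1) to $H\le G$. Since $\rho(g)$ permutes
$e_2,e_3,e_4$, we can rescale the last three axes by a common factor, and this
preserves \eqref{rho}. Let $(K,v)$ be the marked code. A lift of $g$ normalizes the
deck group of $T/H$, so Lemma \ref{natural} gives $\rho(g)K=K$ and
$\rho(g)v=\pm v$. As $g^3=1$, we have $\rho(g)v=v$, that is, $v_2=v_3=v_4$.

Suppose that $\Lambda\cap W=R^3$, and let $\gamma\in\Gamma$ lift $gh$. Then
$\gamma^3$ is the translation by a lattice vector $\lambda$ fixed by
$B=\rho(gh)=\diag(\zeta,PD)$, so $\lambda\in\Lambda\cap W=R^3$. As $B$ permutes the
last three axes cyclically, $\lambda=\mu+B\mu+B^2\mu$ with
$\mu=\lambda_2e_2\in\Lambda$. The element $z\mapsto\gamma(z)-\mu$ of $\Gamma$ then
has order three, which is impossible.

So $K$ meets $0\times F^3$ non-trivially. Now $P$ acts on $F^3$ as a single Jordan
block, with stable subspaces $0\subset L_1\subset L_2\subset F^3$. Hence $K$
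contains $(0,t,t,t)$, and therefore also $(v_1,0,0,0)$. This forces $v_1=0$, and so
$p_1(K)=0$. As $K$ has no element of weight one, $K=0\times L_1$ or
$K=0\times L_2$.
\end{proof}

An action on $E\times T_i$ is a product of actions on the two factors. We begin
with the first.

\begin{lemma}\label{first}
For a free action on $E\times T_i$, an affine automorphism of $E$ brings the action
on $E$ into the form
\begin{equation}\label{onE}
g(z_1)=z_1+\tfrac13,\qquad h(z_1)=\zeta z_1,\qquad k(z_1)=z_1+t.
\end{equation}
The product of the action \eqref{onE} with an action on $T_i$ is free if and only
if $h$, $gh$ and $gh^{-1}$ have no fixed point on $T_i$.
\end{lemma}

\begin{proof}
Choose the origin so that $h(z_1)=\zeta z_1$. Then $g$ translates by some
$a_1\in E[3]$, and $k=[g,h]$ translates by $(1-\zeta)a_1$. This is non-zero,
because $k$ has a fixed point on $T_i$. By \eqref{torsion}, multiplication by a
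unit achieves $a_1=1/3$.

In \eqref{onE}, the group $N$ acts freely on $E$, while each element outside $N$
has a fixed point on $E$. Up to conjugation and inversion, the elements outside $N$
are $h$, $gh$ and $gh^{-1}$.
\end{proof}

We fix the action \eqref{onE} on $E$, and call an action on $T_i$ \emph{admissible}
if the product action is free. Put
\[
c=(\tfrac13,\tfrac13,\tfrac13),\qquad s=(0,t,-t),\qquad
U=\langle c\rangle\oplus F^3\le E[3]^3 .
\]
For $w=\eps c+(y_2t,y_3t,y_4t)\in U$, let $[w]=(\eps,\,y_2+y_3+y_4)\in\FF_3^2$. This
is a homomorphism with kernel $L_2=L_1\oplus\langle s\rangle$.

\begin{lemma}\label{U}
If $w\in U$ and $[w]=(\eps,\eta)$, then
\[
(\zeta-1)w\equiv0,\qquad (D-1)w\equiv\eps s,\qquad (P-1)w\equiv-\eta s
\pmod{L_1}.
\]
Conversely, if $w\in E^3$ and both $(\zeta-1)w$ and $(D-1)w$ lie in $L_2$, then
$w\in U$.
\end{lemma}

\begin{proof}
If $(1-\zeta)w=(x_2,x_3,x_4)\in F^3$, then $(D-1)w=(0,x_3,-x_4)$. Both points lie
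in $L_2$ if and only if $x_2=x_3=x_4=\eps t$ for some $\eps$, that is, if and only
if $w\in\eps c+F^3$. This proves everything but the formula for $P$. That formula
holds on generators: $Pc=c$, and $P-1$ sends $(t,0,0)$, $(0,t,0)$, $(0,0,t)$ to the
cyclic shifts of $-s$, which are congruent modulo $L_1$.
\end{proof}

Placing the origin of $T_i$ at a fixed point of $k$, we can write any action as
\begin{equation}\label{onT}
g(w)=Pw+a,\qquad h(w)=Dw+b,\qquad k(w)=\zeta w\qquad(a,b\in E^3).
\end{equation}
Moving the origin to another fixed point $d$ of $k$ adds $(P-1)d$ to $a$ and
$(D-1)d$ to $b$. We say that \eqref{onT} has \emph{type} $(\eps,\eta)\in\FF_3^2$ if
\[
a,b\in U,\qquad [a]=(\eps,\eta),\qquad [b]=(1,-\eps).
\]

\begin{prop}\label{types}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item Formulas \eqref{onT} of any type define an action of $G$ on $T_i$. The type
determines this action up to a change of origin.
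\item Every admissible action \eqref{onT} has a type after possibly replacing $w$
by $-w$ and, only if $i=2$, changing the origin.
\item The admissible types are $(0,0)$, $(0,-1)$, $(1,1)$ and $(-1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $PD=\zeta DP$, the relations $[g,k]=[h,k]=1$ and $gh=khg$ hold on $T_i$ if
and only if
\begin{equation}\label{relations}
(\zeta-1)a\in L_i,\qquad(\zeta-1)b\in L_i,\qquad (D-1)a-(P-1)b\in L_i .
\end{equation}

(1) Lemma \ref{U} gives \eqref{relations}. As $3a=3b=0$, the maps $g^3$ and $h^3$
are the translations by $(P-1)^2a$ and $(D-1)^2b$, which lie in $L_1$ by the same
lemma. The type determines $a$ and $b$ modulo $L_1$ up to multiples of $s$. Moving
the origin to a point of $U$ changes these two multiples arbitrarily and
independently.

(2) The mark of the free action of $H$ on $E\times T_i$ is $(0,(1-\zeta)b)$. So
$(1-\zeta)b\in L_i$ has no zero coordinate, and hence equals $\pm(t,t,t)$. After a
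change of sign, $b\in U$ and $[b]=(1,\beta)$. Now \eqref{relations} and Lemma
\ref{U} show that $a\in U$, say $[a]=(\eps,\eta)$, and that $(\eps+\beta)s\in L_i$.
If $i=1$, this means $\beta=-\eps$. If $i=2$, then $d=(0,\frac13,-\frac13)$ is a
fixed point of $k$, with $(P-1)d=-c$ and $(D-1)d=(0,t,t)$. Moving the origin to $d$
changes $\eps+\beta$ by $-1+2=1$, so we can again achieve $\beta=-\eps$.

(3) We use Lemma \ref{first} and Lemma \ref{fix}\,(2). The element $h$ has no fixed
point, because $b_2\notin F$. The linear part $PD^{\pm1}$ of $gh^{\pm1}$ has a
one-dimensional fixed space and preserves the form
\[
\ell_\pm(w)=z_2+z_3+\zeta^{\pm1}z_4 .
\]
The induced map $E^3\to E$ sends $c$ to $\mp t$ and is the coordinate sum on $F^3$.
So it sends $w\in U$ with $[w]=(x,y)$ to $(y\mp x)t$, and it vanishes on $L_i$. By
Lemma \ref{U}, the maps $P$ and $D$ do not change $[\,\cdot\,]$. The translation
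part of $gh^{\pm1}$ therefore has class $[a]\pm[b]=(\eps\pm1,\eta\mp\eps)$, and
$\ell_\pm$ sends it to $(\eta-1\pm\eps)t$. Hence the action is admissible if and
only if $\eta-1\notin\{\eps,-\eps\}$.
\end{proof}

The manifolds $X_{i,1}$ and $X_{i,2}$ of Theorem \ref{main2} are the quotients of
types $(0,0)$ and $(0,-1)$.

\section{Biholomorphism and Diffeomorphism Types}\label{sec-classes}

\subsection{The Case \texorpdfstring{$\ZZ_3^2$}{Z3xZ3}}

\begin{prop}\label{equivalence}
The manifolds $X(K,v)$ and $X(K',v')$ are diffeomorphic if and only if a signed
permutation maps $(K,v)$ to $(K',v')$. They are biholomorphic if and only if the
underlying permutation can be chosen in $\langle(2\,3\,4)\rangle$.
\end{prop}

\begin{proof}
Let $A$ be as in Corollary \ref{affine}. It normalizes $\rho(H)$, so it permutes
the axes, and $A\Lambda=\Lambda'$ gives $AR^4=R^4$. By Lemma \ref{natural}, one of
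$\pm A$ induces a signed permutation as required. Now $\rho(k)$ is the only element
of $\rho(H)$ with the triple eigenvalue $\zeta$, and the elements of determinant
$\zeta$ are the $\rho(hk^m)$. So if $A$ is complex linear, conjugation by $A$ fixes
$k$ and sends $h$ to some $hk^m$. It thus fixes $u_1$ and permutes $u_2,u_3,u_4$
cyclically, and $A$ does the same to the axes.

Conversely, the sign changes and $\diag(1,P)$ are complex linear, normalize
$\rho(H)$ and preserve $R^4$. The real linear map
$z\mapsto(z_2,z_1,\overline z_3,z_4)$ preserves $R^4$ and interchanges $\rho(h)$
and $\rho(k)$. Since $(2\,3\,4)$ and $(1\,2)$ generate the symmetric group
$\mathfrak S_4$, the claims follow from Lemma \ref{natural} and Proposition
\ref{codes}\,(3). The sign of the mark does not matter, as $z\mapsto-z$ identifies
$X(K,v)$ with $X(K,-v)$.
\end{proof}

\begin{prop}\label{count}
Each $X(K,v)$ is biholomorphic to exactly one of $X_1,\dots,X_{12}$. The
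diffeomorphic pairs among these are the four listed in Theorem \ref{main2}.
\end{prop}

\begin{proof}
Identify $F$ with $\FF_3$ by $t\mapsto1$, and let $S$ be the support of $v$, so
that $K\le\FF_3^S$. A unique sign change on $S$ turns $v$ into the constant
function $1$. It thus suffices to classify, up to permutations, the subspaces
$K\le\FF_3^S$ which contain the constants and have no word of weight one.
\begin{itemize}
\item If $\dim K\le1$, then $K$ consists of the constants and $|S|\in\{0,2,3,4\}$.
\item If $\dim K=2$, then $K=\langle1,x\rangle$. The function $x\colon S\to\FF_3$
is unique up to $x\mapsto\pm x+\text{const}$, that is, up to all permutations of
$\FF_3$. So $K$ amounts to the partition of $S$ into the two or three non-empty
fibres of $x$. A word of weight one corresponds to a block of size $|S|-1$. This
leaves the shapes $1+1+1$, $2+2$ and $2+1+1$.
\item If $\dim K\ge3$, then $K\neq\FF_3^S$ forces $|S|=4$ and
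$K=\{x\mid\sum y_ix_i=0\}$, with all $y_i\ne0$ and $\sum y_i=0$. Two of the $y_i$
equal $1$ and two equal $-1$, so $K$ amounts to a partition of shape $2+2$.
\end{itemize}
We obtain eight families, each of which is one orbit of $\mathfrak S_4$. The table
below lists them. It also locates each $X_i$, which is done by multiplying the
generators of $K_i$ coordinatewise by $v$.
\begin{center}\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|ll|}\hline
$\dim K$ & $|S|$ & $K$ is determined by & \multicolumn{2}{l|}{representatives}\\ \hline\hline
$0$ & $0$ & -- & $X_1$ & \\
$1$ & $2$ & $S$ & $X_2\colon\{3,4\}$ & $X_4\colon\{1,4\}$\\
$1$ & $3$ & $S$ & $X_3\colon\{2,3,4\}$ & $X_5\colon\{1,3,4\}$\\
$1$ & $4$ & -- & $X_6$ & \\
$2$ & $3$ & $S$ & $X_7\colon\{2,3,4\}$ & $X_8\colon\{1,3,4\}$\\
$2$ & $4$ & a partition $2+2$ & $X_9\colon 12\,|\,34$ & \\
$2$ & $4$ & the pair in $2+1+1$ & $X_{10}\colon\{1,2\}$ & $X_{11}\colon\{2,3\}$\\
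$3$ & $4$ & a partition $2+2$ & $X_{12}\colon 14\,|\,23$ & \\ \hline
\end{tabular}
\end{center}
The group $\langle(2\,3\,4)\rangle$ is transitive on the partitions of shape $2+2$.
On the subsets of size two, and on those of size three, it has two orbits,
according to whether the subset contains $1$. So the table contains exactly one
representative of each of its orbits. Proposition \ref{equivalence} finishes the
proof.
\end{proof}

\subsection{The Case \texorpdfstring{$\He(3)$}{He(3)}}

\begin{prop}\label{reflection}
A quotient of $E\times T_i$ of type $(\pm1,1)$ is biholomorphic to $X_{i,1}$ or
$X_{i,2}$.
\end{prop}

\begin{proof}
Let $Q\in\GL(W)$ multiply $c$ by $\zeta$ and be the identity on the other two
eigenlines of $P$:
\[
Q(w)=w+(\zeta-1)(z_2+z_3+z_4)\,c .
\]
The lattice of $T_i$ is an $R$-module containing $(\zeta-1)c$, and its vectors have
coordinate sum in $R$. As $Q^3=1$, it follows that $Q$ is an automorphism of both
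$T_1$ and $T_2$.

The map $Q$ commutes with $P$, and $D$ permutes the eigenlines of $P$. In an
eigenbasis of $P$, the commutator $QDQ^{-1}D^{-1}$ is thus diagonal of determinant
one, with cube roots of unity as entries. The nine such matrices form the group
$\langle P,\zeta\rangle$. Hence $\diag(1,Q)$ normalizes $\rho(G)$ and centralizes
$\rho(N)$.

We have $(\zeta-1)t=\zeta^2$ in $\CC$, and $\zeta c=c$ in $T_1$. Therefore $Q$
preserves $U/L_1$, and
\[
[a]=(\eps,\eta)\quad\Longrightarrow\quad[Qa]=(\eps+\eta,\eta).
\]
Conjugate an action of type $(\eps,1)$ on $E\times T_1$ by $\diag(1,Q^{-\eps})$,
and name the elements of the new group after their linear parts. The new action on
$T_1$ has the form \eqref{onT} with $[a]=(0,1)$. We normalize it by Lemma
\ref{first} and Proposition \ref{types}\,(2), which changes $a$ at most by a sign.
The resulting type is admissible with first entry $0$, so the quotient is $X_{1,1}$
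or $X_{1,2}$. All coordinate changes used here descend to $E\times T_2$, which
settles the case $i=2$ as well.
\end{proof}

\begin{prop}\label{distinct}
If $\pi_1(X_{i,j})\cong\pi_1(X_{i',j'})$, then $(i,j)=(i',j')$.
\end{prop}

\begin{proof}
Let $\alpha$ be as in Corollary \ref{affine}. Its linear part normalizes $\rho(G)$,
so it preserves the first axis, which is the fixed space of the centre. Thus
$\alpha$ induces an affine isomorphism $T_i\to T_{i'}$ of the quotients by $E$.
This isomorphism is equivariant up to an automorphism of $G$. The automorphism
preserves $N$, the pointwise stabilizer of the first axis under $\rho$.

Consider the points of $T_i$ fixed by all the linear parts. By Lemma \ref{U}, they
form the group $L_2/L_1$ of order $3$ if $i=1$, and the group $U/L_2$ of order $9$
if $i=2$. Hence $i=i'$.

The non-central elements of $N$ are conjugate to $g^{\pm1}$. By Lemma
\ref{fix}\,(2) with $\ell=z_2+z_3+z_4$, they have fixed points on $T_i$ if $j=1$,
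and none if $j=2$. Hence $j=j'$.
\end{proof}

\section{Proof of the Second Main Theorem}\label{sec-second}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The $X_i$ are hyperelliptic by Remark \ref{check} and rigid by Corollary
\ref{pi-rigid}. Every rigid hyperelliptic fourfold with holonomy $\ZZ_3^2$ is some
$X(K,v)$, by Remark \ref{coordinates} and Proposition \ref{codes}. Proposition
\ref{count} gives the twelve biholomorphism classes and the eight diffeomorphism
types. The statements on fundamental groups follow from Corollaries \ref{affine}
and \ref{pi-rigid}.

(2) The $X_{i,j}$ are hyperelliptic by Proposition \ref{types}. Any hyperelliptic
fourfold with holonomy $\He(3)$ is rigid by Proposition \ref{he-rigid}, so Remark
\ref{coordinates} applies to it. By Proposition \ref{split}, Lemma \ref{first} and
Proposition \ref{types}, it is a quotient of $E\times T_1$ or $E\times T_2$ of
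admissible type. By Proposition \ref{reflection} it is biholomorphic to some
$X_{i,j}$. Proposition \ref{distinct} shows that the four fundamental groups, and
hence the four manifolds, are distinct.
\end{proof}

\end{document}
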